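\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Rational homology ball fillings of Seifert fibred spaces]{Rational homology ball fillings of \\ negative-definite Seifert fibred spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no contact structure on a negative-definite Seifert fibred space with more than seven singular fibres is filled by a symplectic rational homology ball; there is no such bound for smooth balls. For canonically oriented Brieskorn spheres we exclude these fillings whenever there are at least six singular fibres, and also when there are four or five, outside an explicit range of Seifert coefficients. For these oriented manifolds this proves Gompf's conjecture on Stein domains in $\C^2$ and the symplectic version of a conjecture of Koll\'ar. The proof uses Donaldson's theorem to produce essential mixed tori.
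\end{abstract}

\maketitle

\section{Introduction}
The existence of a symplectic filling with the rational homology of a ball underlies rational blow-downs, smoothings of surface singularities with vanishing Milnor number, and Stein embeddings in $\C^2$. For Brieskorn spheres the problem is the subject of two conjectures. Gompf \cite[Conjecture 3.3]{Gompf} conjectured that no non-trivial Brieskorn sphere bounds a Stein domain in $\C^2$. Koll\'ar \cite[Conjecture 20]{Kollar}, in connection with the Montgomery--Yang problem, conjectured that no Brieskorn sphere with at least four singular fibres bounds a smooth homology ball.

Mark and Tosun \cite{MT}, and then Cavallo and Matkovi\v c \cite{CM}, showed that a canonically oriented Brieskorn sphere is never a hypersurface of contact type in $\C^2$. This does not rule out Stein domains, whose boundary need not be of contact type for the standard symplectic form. The known obstructions to rational homology ball fillings of negative-definite Seifert fibred spaces concern either the Milnor fillable structure \cite{SSW,BS,ACM}, or three singular fibres and special families of graphs \cite{EOT,BO}. For boundaries of acyclic algebraic surfaces, Orevkov \cite{Orevkov} bounded the number of singular fibres using the logarithmic Bogomolov--Miyaoka--Yau inequality.

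In this paper we obtain a bound which holds for every contact structure. The classification in \cite{CM} presents each fillable structure by a Legendrian surgery diagram. The difficult diagrams are those where each leg is stabilised with a single sign, but different legs have different signs; they are called mostly consistent in \cite{EOT}. Their legs contain no mixed torus, and their homotopy invariants can agree with those of a rational homology ball. We show that, if the first components of the legs are stabilised often enough, there is a mixed torus separating the positive legs from the negative ones. Donaldson's theorem then supplies the stabilisations.

We do not settle either conjecture in full. We say nothing about the opposite orientation, for which see \cite{ACM}, and many Brieskorn spheres with three, four or five singular fibres are left open. Remark \ref{rmk:limit} gives an example with four fibres that our argument does not reach.

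\subsection*{Notation and conventions}
We write $M=M(e_0;r_1,\dots,r_n)$, with $n\geq3$ and $r_i\in(0,1)\cap\Q$, for the Seifert fibred space whose \emph{standard graph} is star-shaped, has central framing $e_0$, and has $i$-th leg given by the negative continued fraction expansion of $-\frac1{r_i}$. We always assume that $M$ is \emph{negative-definite}, that is $e(M):=e_0+r_1+\dots+r_n<0$. Canonically oriented Brieskorn spheres $\Sigma(a_1,\dots,a_n)$ are of this kind. In the statements of this introduction $r_1\geq\dots\geq r_n$.

A \emph{rational homology ball filling} is a weak or strong symplectic filling $W$ with $H_*(W;\Q)\simeq H_*(D^4;\Q)$. Such a filling can always be deformed into an exact one.

\subsection*{A bound on the number of singular fibres}
Our main result is the following.

\begin{teo}\label{teo:main}
If $(M,\xi)$ has a rational homology ball filling then $n\leq7$. Furthermore:
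\begin{itemize}
\item if $e_0=-1$ then $n\leq5$;
\item if $e_0=-2$ and $n\geq5$ then $r_1\geq\frac12$;
\item if $e_0\leq-3$ then $n\leq4$, and $\xi$ is the Milnor fillable structure or its conjugate.
\end{itemize}
\end{teo}

The bound is a symplectic phenomenon. For every odd $n$ and every $a\geq2$, the negative-definite manifold $M(-\frac{n+1}2;1-\frac1a,\frac1a,\dots,\frac1a,1-\frac1a)$ embeds smoothly in $S^4$, and so bounds a smooth rational homology ball \cite{IM-embedding}.

When $e_0\leq-3$ and $n\geq4$, Theorem \ref{teo:main} completes the classification: the filling exists precisely for the Milnor fillable structures, and their conjugates, on the four-legged graphs found by Bhupal and Stipsicz \cite{BS}. The corresponding result for $n=3$ is due to Etnyre, Ozbagci and Tosun \cite{EOT}.

\subsection*{Brieskorn spheres}
When $e_0=-1$ we also restrict the Seifert coefficients.

\begin{teo}\label{teo:minus}
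Suppose that $e_0=-1$ and $n\geq4$. If some contact structure on $M$ has a rational homology ball filling then one of the following holds:
\begin{itemize}
\item[(a)] $n\leq5$ and $\frac13\leq r_1<\frac12<r_1+r_2$;
\item[(b)] $n=4$, $r_1=\frac12$ and $\frac27\leq r_2<\frac13$.
\end{itemize}
\end{teo}

\begin{cor}\label{cor:Brieskorn}
Let $Y=\Sigma(a_1,\dots,a_n)$ be canonically oriented. Suppose that $n\geq6$, or that $n\geq4$ and the Seifert coefficients satisfy neither \emph{(a)} nor \emph{(b)}; the latter holds for every $\Sigma(2,3,a_3,\dots,a_n)$ with $n\geq4$. Then no contact structure on $Y$ has a rational homology ball filling. In particular, $Y$ is not the oriented boundary of a Stein domain in $\C^2$.
\end{cor}

For $n\geq4$ this was known for the Milnor fillable structure and its conjugate, by work of Alfieri, Cavallo and Matkovi\v c \cite{ACM}.

\subsection*{Surgeries on torus links}
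The argument also gives information when $n=3$. The next result was proved in \cite{EOT} for knots, with surgery coefficient a negative integer or of the form $-\frac1m$.

\begin{teo}\label{teo:torus}
Let $2\leq p<q$ be coprime and $k\geq1$, and let $M$ be a rational surgery on the positive torus link $T_{kp,kq}$ with negative-definite surgery matrix. Unless the link is the trefoil knot, no contact structure on $M$ has a rational homology ball filling.
\end{teo}

\section{Vertical mixed tori}\label{section:two}
We assume familiarity with convex surfaces, basic slices and the classification of tight structures on solid and thickened tori \cite{Honda}.

\subsection{The surgery diagrams}
We use the following theorem, in the explicit form given in \cite[Subsection 5.1]{CM}.

\begin{teo}[Cavallo--Matkovi\v c {\cite[Theorem 1.1]{CM}}]\label{teo:CM}
The symplectically fillable structures on $M$ are the Legendrian surgeries on the Legendrian realisations of the complete blow-down of the standard graph. They are distinguished, up to isotopy, by the contact invariant $c^+$.
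\end{teo}

The realisations are obtained by stabilising the following link until $\tb-1$ equals the framing of each component. Let $H_1\cup H_2\subset S^3$ be the positive Legendrian Hopf link with $\tb(H_i)=-1$, and let $V_1,V_2$ be standard neighbourhoods of its components. Their complement is an invariant layer $T^2\times[0,1]$.

Suppose that $e_0=-1$. The vertices which are blown down describe the fibration of $S^3$ by torus knots $T_{d_1,d_2}$, where $H_i$ has multiplicity $d_i$. The regular fibres $F_3,\dots,F_n$ are Legendrian ruling curves in the invariant layer. They have twisting number $-q$ with respect to the fibration, where $q=d_1+d_2$, and $\tb=2g-1$, where $g=\frac12(d_1-1)(d_2-1)$ is their genus. Orienting all these knots along the fibration, we have
\begin{equation}\label{eq:lk}
\lk(F_k,F_l)=d_1d_2,\qquad \lk(F_k,H_1)=d_2,\qquad \lk(F_k,H_2)=d_1,\qquad \lk(H_1,H_2)=1.
\end{equation}
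The $i$-th \emph{leg} of the diagram consists of its \emph{head}, which is $H_i$ or $F_i$, followed by a chain of unknots with consecutive linking numbers $1$. If $d_i>1$ then the $i$-th leg, head included, may be empty.

The ruling curves foliate the invariant layer. If $d_i=1$ then this Legendrian foliation extends over $V_i$, with $H_i$ as a leaf. Hence, before stabilising, we can permute by a Legendrian isotopy all the heads which are regular fibres; we relabel the legs accordingly when needed.

If $e_0\leq-2$ then nothing is blown down. The central unknot is $H_2$, and the heads are $H_1$ and ruling curves parallel to it, with twisting number $-1$. When $e_0=-2$ the central unknot is not stabilised, and surgery on it turns $V_2$ into a standard neighbourhood of a regular fibre. We can take this fibre as the head of the second leg, and we rename it $H_2$. Thus for $e_0=-2$ we have the same picture as for $e_0=-1$, inside $\mathbb RP^3$ and with $d_1=d_2=q=1$.

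We measure slopes on vertical tori as in \cite{CM}, but with the opposite sign. The fibre has slope $\infty$, and the meridian of the $i$-th singular fibre of $M$ has slope $r_i$. The standard neighbourhood of the unstabilised $i$-th head has dividing slope $\frac{p_i}q$. Its meridian is the smallest Farey neighbour of $\frac{p_i}q$, and is at most $r_i$. For $H_i$ we write this meridian as $\frac{\beta_i}{d_i}$; for a regular fibre it is $0$, and $p_i=1$.

\subsection{Splitting a filling}
A convex torus is \emph{mixed} if it is the middle torus of a virtually overtwisted $T^2\times[0,2]$ made of two basic slices. Write $t_0,t_1,t_2$ for the three dividing slopes. A \emph{splitting slope} is a Farey neighbour of $t_1$ in the open arc between $t_0$ and $t_2$ which does not contain $t_1$.

\begin{teo}[Christian--Menke {\cite[Theorem 1.1]{ChM}}]\label{teo:Menke}
Let $W$ be an exact filling of a closed contact $3$-manifold containing a mixed torus $T$. Then $W$ is obtained by attaching a round $1$-handle to a possibly disconnected exact filling $W'$. The boundary of $W'$ is obtained by cutting along $T$ and gluing in two solid tori, whose meridian is a splitting slope; the handle is attached along their cores.
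\end{teo}

Let $T\subset M$ be a vertical torus, and let $I$ be the set of singular fibres on one side of it. Filling that side with a solid torus gives a rational homology sphere, unless the meridian has slope $\rho=\sum_{i\in I}r_i$. For the other side the only exceptional slope is $\rho'=\rho-e(M)$, and $\rho<\rho'$. If we use the coordinate $-e_0-t$ in place of $t$ then the roles of the two sides are exchanged.

\begin{lemma}\label{lemma:split}
Suppose that $(M,\xi)$ contains a vertical mixed torus, and that neither $\rho$ nor $\rho'$ is a splitting slope. Then $(M,\xi)$ has no rational homology ball filling.
\end{lemma}
\begin{proof}
Let $W$ be such a filling. By Theorem \ref{teo:Menke}, cutting $W$ along a properly embedded solid torus $N$ gives a manifold whose boundary is a union $M_1\sqcup M_2$ of two rational homology spheres. Since $b_1(W)=0$, the solid torus $N$ separates. Hence $W=W_1\cup_NW_2$ with $\partial W_i=M_i$. The core of $N$ lies in $M_i$, so it is rationally null-homologous in both $W_1$ and $W_2$. The Mayer--Vietoris sequence gives $b_2(W)>0$, a contradiction.
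\end{proof}

\subsection{The sign of a leg}
The next lemma is the argument used for lens spaces in \cite{ChL,ER}, and for small Seifert fibred spaces in \cite{EOT}.

\begin{lemma}\label{lemma:legs}
If $(M,\xi)$ has a rational homology ball filling then all the stabilisations in any one leg have the same sign. If $e_0\leq-3$ then all the stabilisations in the diagram have the same sign.
\end{lemma}
\begin{proof}
The solid torus of the $i$-th leg is described by the shortest Farey path descending from $\frac{p_i}q$ to $r_i$. Every edge but the last is a basic slice, and the signs of the slices are those of the stabilisations in the leg \cite{Honda}. If both signs occur then two adjacent slices have opposite signs. This gives a mixed torus with slopes $r_i<t_0<t_1<t_2$, and $\rho=r_i$.

Each vertex of the path is the smallest Farey neighbour of its predecessor which is at least $r_i$. Hence the neighbours of $t_1$ below $t_0$ are smaller than $r_i$. By induction along the path, $t_1$ is the mediant of $t_2$ and of a number smaller than $r_i$, so it has no neighbour above $t_2$. All the splitting slopes are then smaller than $\rho$, and Lemma \ref{lemma:split} applies.

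If $e_0\leq-3$, the stabilisations of the central unknot give further basic slices, with boundary slopes $1,2,\dots,-e_0-1$. On all these tori the fibre has twisting number $-1$, which is maximal. A convex vertical annulus across the slices therefore has no boundary-parallel dividing curve, and we can slide all the heads but one across them. The slices become the outer layers of the solid torus of any leg we choose. We now argue as before. The only new case is that $t_1$ is an integer and $t_2=t_1+1$; here the only splitting slope which is not smaller than $\rho$ is $\infty$.
\end{proof}

From now on we only consider diagrams which satisfy the conclusion of Lemma \ref{lemma:legs}. A leg is \emph{neutral} if it has no stabilisation, which includes the empty leg. Every other leg has a well-defined \emph{sign}.

\subsection{Essential mixed tori}
Let $e_0\in\{-1,-2\}$. For $i=1,2$, denote by $j_i$ the number of components of the $i$-th leg which precede the first stabilised one; if the leg is neutral then $j_i$ is its length. We set
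\[D_i=d_i+j_iq.\]

\begin{prop}\label{prop:mixed}
Suppose that $\{1,\dots,n\}=I_1\sqcup I_2$ with $i\in I_i$, and that there are signs $\epsilon_1=-\epsilon_2$ such that, for $i=1,2$:
\begin{itemize}
\item either the $i$-th leg has sign $\epsilon_i$, or it is neutral and $|I_i|\geq2$;
\item for every $k\in I_i\setminus\{i\}$, the head $F_k$ is stabilised at least $D_i$ times with sign $\epsilon_i$.
\end{itemize}
Then a mixed torus separates the legs in $I_1$ from those in $I_2$, and $(M,\xi)$ has no rational homology ball filling.
\end{prop}
\begin{proof}
We first perform the surgeries on the initial $j_i$ components of the $i$-th leg. After each of them the next component is Legendrian isotopic to the core of the new solid torus \cite{DG}, and the meridian is replaced by its mediant with $\frac{p_i}q$. Hence $V_i$ becomes a standard neighbourhood $U_i$ of a Legendrian knot $G_i$, with meridian
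\begin{equation}\label{eq:meridian}
m_i=\frac{\beta_i+j_ip_i}{D_i}\leq r_i,
\end{equation}
and equality holds only for a neutral leg. The regular fibre winds $D_i$ times around $G_i$.

Let $U_i'\subset U_i$ be a standard neighbourhood of the stabilisation of $G_i$ with sign $\epsilon_i$. What remains of the $i$-th leg lies in $U_i'$. The layer $B_i$ between $\partial U_i$ and $\partial U_i'$ is a basic slice. Its inner slope is the mediant of $m_i$ and $\frac{p_i}q$, which has denominator $q+D_i$.

We now move the other legs in $I_i$ across $B_i$; compare the stabilisation of cables in \cite{DET}. Place the unstabilised heads $F_k$, for $k\in I_i\setminus\{i\}$, as parallel ruling curves on $\partial U_i$. Join them to ruling curves $F_k'\subset\partial U_i'$ by disjoint convex vertical annuli $A_k\subset B_i$. The dividing set of $A_k$ meets $F_k$ in $2q$ points, and $F_k'$ in $2(q+D_i)$ points. No dividing arc has both ends on $F_k$, because $-q$ is the maximal twisting number. Hence exactly $D_i$ arcs have both ends on $F_k'$.

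The relative Euler class of $B_i$ is dual to the meridian of $U_i$, up to sign, and it evaluates to $\epsilon_iD_i$ on $A_k$. Therefore these $D_i$ arcs cut off disjoint bypasses, all of the same sign. It follows that $F_k'$ is the $D_i$-fold stabilisation of $F_k$ with sign $\epsilon_i$, through an isotopy supported near $A_k$. Any further stabilisation, and the rest of the $k$-th leg, can be placed in a small neighbourhood of $F_k'$. The annuli are disjoint, so we can do this for all $k$ at once. After slightly enlarging $U_i'$, all the legs in $I_i$ lie in $U_i'$.

The union of $B_1$, $B_2$ and the invariant layer between them is now disjoint from the surgery link, so it embeds in $(M,\xi)$. Let $T$ be its middle torus. In a universally tight union of two basic slices, the rotation number of the ruling fibre on the three tori is an affine function of its twisting number. The fibres on the two boundary tori would then be stabilisations of the fibre on $T$ with the same sign. Since $\epsilon_1\neq\epsilon_2$, the torus $T$ is mixed.

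In the coordinate of the first side, the finite splitting slopes below the slope of $T$ are at most $m_1$. By Equation \eqref{eq:meridian} and our first assumption we have $m_1<\sum_{k\in I_1}r_k=\rho$. Symmetrically, the finite splitting slopes above the slope of $T$ are larger than $\rho'$. Since $\rho<\rho'$, Lemma \ref{lemma:split} concludes the proof.
\end{proof}

\section{The lattice embedding}\label{section:three}
Throughout this section $W$ is a rational homology ball filling of $(M,\xi)$. We denote by $(X,J)$ the negative-definite Stein domain given by the diagram of $\xi$, and we set $s=b_2(X)$. The next lemma adapts an argument of Stipsicz, Szab\'o and Wahl \cite{SSW} for the canonical class. We give $\Z^s$ the standard positive-definite product.

\begin{lemma}\label{lemma:lattice}
There is an isometric embedding of $(H_2(X;\Z),-Q_X)$ in $\Z^s$ such that $\langle c_1(J),x\rangle=x_1+\dots+x_s$ for every $x\in H_2(X;\Z)$.
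\end{lemma}
\begin{proof}
The number $c_1^2-2\chi-3\sigma$ is the same for all the almost-complex fillings of $\xi$ \cite{Gompf-Stein}. It equals $-2$ for $W$, and $c_1(J)^2+s-2$ for $X$. Hence $c_1(J)^2=-s$.

By Donaldson's theorem \cite{Donaldson}, the intersection form of $X\cup-W$ is diagonal. The $\mathrm{Spin}^c$-structures of the two fillings agree on $M$, so $c_1(J)$ extends to a characteristic class of square $-s$. Its $s$ coordinates are odd, and so they are all equal to $\pm1$. We conclude by changing the signs of the basis vectors.
\end{proof}

For $x\in\Z^s$ we define
\[k(x)=\sum_jx_j\qquad\text{and}\qquad\delta(x)=x\cdot x-k(x)=\sum_jx_j(x_j-1).\]
Then $\delta(x)\geq0$, and
\begin{equation}\label{eq:delta}
\delta(x+y)=\delta(x)+\delta(y)+2\,x\cdot y.
\end{equation}
We have $\delta(x)=0$ exactly when all the entries of $x$ are $0$ or $1$; we call such a vector \emph{binary}. We have $\delta(x)=2$ exactly when one entry is $-1$ or $2$, and all the others are $0$ or $1$. Consequently, if $\sigma$ is binary then
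\begin{equation}\label{eq:binary}
0\leq x\cdot\sigma\leq k(x)\ \text{ when }\delta(x)=0,\qquad -1\leq x\cdot\sigma\leq k(x)+1\ \text{ when }\delta(x)=2.
\end{equation}

Let $\epsilon_i$ be the sign of the $i$-th leg, chosen arbitrarily if the leg is neutral. If the leg is not empty, we let $u_i\in\Z^s$ be $\epsilon_i$ times the class of its head, and we refer to $u_i$ as a positive or negative head.

\begin{lemma}\label{lemma:heads}
The number $k(u_i)$ is the number of stabilisations of the $i$-th head. If this head has genus $g$ then $\delta(u_i)=2-2g$. For $i\neq l$, the product $u_i\cdot u_l$ is $-\epsilon_i\epsilon_l$ times the linking number of the two heads.
\end{lemma}
\begin{proof}
The class $c_1(J)$ evaluates on a head as its rotation number \cite{Gompf-Stein}. If the head is stabilised $k$ times then, by Lemma \ref{lemma:legs}, its rotation number is $\epsilon_ik$. Its framing is $\tb-1=2g-2-k$. Hence $k(u_i)=k$ and $u_i\cdot u_i=k+2-2g$. The last claim is the definition of $Q_X$.
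\end{proof}

We call an unstabilised unknotted head a \emph{root}. In this case $\delta(u_i)=\delta(-u_i)=2$. Therefore, in any inequality which only involves heads, we can count a root with either sign, whatever the sign of its leg is.

\section{Proof of the main results}
In the first two subsections we assume that $(M,\xi)$ has a rational homology ball filling.

\subsection{The case \texorpdfstring{$e_0=-1$}{e0=-1}}
We begin with the diagrams in which the regular fibre is knotted.

\begin{prop}\label{prop:knotted}
If $d_1,d_2\geq2$ then $\{d_1,d_2\}=\{2,3\}$ and $n=3$.
\end{prop}
\begin{proof}
Since $2-2g=\delta(u_3)\geq0$, the regular fibre is a trefoil, and $u_3,\dots,u_n$ are binary. Suppose that $n\geq4$. Two trefoils of the same sign would have product $-6$, against Equation \eqref{eq:binary}. Hence $n=4$, the two trefoils have opposite signs, and $u_3\cdot u_4=6$. By Equation \eqref{eq:binary} each of them is stabilised at least six times.

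If the first or the second leg were not empty, its head would have the same sign as one of the trefoils. Their product would be $-2$ or $-3$ by Equation \eqref{eq:lk}, again against Equation \eqref{eq:binary}. So both legs are empty, and $D_i=d_i\leq3$. Proposition \ref{prop:mixed} with $I_1=\{1,3\}$ and $I_2=\{2,4\}$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:minus}]
By Proposition \ref{prop:knotted} we can assume that $d_2=1$, and we write $d=d_1$. The heads $u_2,\dots,u_n$ are regular fibres, and unknots with pairwise linking number $d$. There are at least three of them, so two have the same sign. Their sum has $\delta=4-2d$, and then $d\leq2$.

\smallskip
\emph{The case $d=2$.} Here $q=3$. Three of the heads $u_2,\dots,u_n$ cannot have the same sign, since their sum would have $\delta=6-12$. Up to conjugating $\xi$ and relabelling, $u_2$ and $u_3$ are positive, $r_2\geq r_3$, and the remaining one or two regular heads are negative.

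The vector $\sigma=u_2+u_3$ is binary. A negative regular head has product $4$ with $\sigma$, so it is stabilised at least three times. If the first leg is not empty then $u_1\cdot\sigma=-2\epsilon_1$; by Equation \eqref{eq:binary} the head $u_1$ is negative and stabilised. In either case $D_1=2$. Hence
\[I_1=\{1,4,\dots,n\},\qquad I_2=\{2,3\}\]
satisfy the assumptions of Proposition \ref{prop:mixed} on the first side. They must fail on the second side, which means that
\begin{equation}\label{eq:fail}
k(u_3)<D_2=1+3j_2.
\end{equation}
If $u_2$ is not a root then neither is $u_3$, because $r_2\geq r_3$, and Equation \eqref{eq:fail} is false. So $u_2$ is a root, and we can count it as negative. It follows that $n=4$, and that $\sigma'=u_4-u_2$ is binary. If the first leg were not empty then $u_1\cdot\sigma'=-2$, which is impossible. Hence $r_1=\frac12$.

We claim that $k(u_3)\geq4$. We have $u_3\cdot\sigma'=4$, so this is clear if $u_3$ has no negative entry. Otherwise, the equality $u_3\cdot u_2=-2$ shows that $u_3$ agrees with $-u_2$ on the two coordinates where $u_2$ is non-zero. Since $\sigma'\cdot u_2=0$, these coordinates contribute zero to both $u_3\cdot\sigma'$ and $k(u_3)$. The other entries of $u_3$ are non-negative, and the claim follows.

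Equation \eqref{eq:fail} now gives $j_2\geq2$, and so $r_2\geq\frac27$ by Equation \eqref{eq:meridian}. The head $u_2$ has framing $-4$ in the standard graph, so $r_2<\frac13$. This is case (b).

\smallskip
\emph{The case $d=1$.} Here $q=2$, every head is a regular fibre, and $r_i<\frac12$ for all $i$. A head stabilised $k$ times has framing $-k-3$ in the standard graph, so its coefficient lies in $[\frac1{k+3},\frac1{k+2})$.

The sum of $m$ heads of the same sign has $\delta=2m-m(m-1)$. Hence at most three heads have the same sign, and this remains true if we change the sign of a root. Let $I_1$ and $I_2$ be the sets of positive and negative legs. Both are non-empty because $n\geq4$, and neither consists of a single neutral leg, for otherwise we could give all the heads the same sign. We relabel the legs so that the $i$-th one has the largest coefficient in $I_i$.

Proposition \ref{prop:mixed} cannot apply. So there are $i\in\{1,2\}$ and $l\in I_i\setminus\{i\}$ with $k(u_l)\leq2j$, where $j=j_i$. If $j=0$ then $r_l\geq\frac13>r_i$, against our choice. Hence $j\geq1$ and $u_i$ is a root. Using Equation \eqref{eq:meridian} we obtain
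\[r_i\geq\frac j{2j+1}\geq\frac13\qquad\text{and}\qquad r_i+r_l\geq\frac j{2j+1}+\frac1{2j+3}>\frac12.\]
Finally, the root $u_i$ can be counted with either sign, so at most two of the other heads have any given sign. Therefore $n\leq5$, and this is case (a).
\end{proof}

\subsection{The case \texorpdfstring{$e_0\leq-2$}{e0<-1}}
We need the following classification \cite{BS}: a negative-definite star-shaped graph with at least four legs and $e_0\leq-3$, whose Milnor fillable structure has a rational homology ball filling, belongs to one of three explicit families. The graphs in these families have four legs, and they all admit such a filling.

\begin{proof}[Proof of Theorem \ref{teo:main}]
For $e_0=-1$ the bound follows from Theorem \ref{teo:minus}.

Suppose that $e_0=-2$, and let $u_0\in\Z^s$ be the class of the central unknot. Then $\delta(\pm2u_0)=8$ and $u_0\cdot u_i=-\epsilon_i$, while the heads are pairwise orthogonal. If $m$ heads have sign $\epsilon$ then, by Equation \eqref{eq:delta}, the sum of these heads and of $2\epsilon u_0$ has
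\[\delta=8+2m-4m.\]
Hence $m\leq4$. Assume that $n\geq5$, so that both signs occur. If no head were a root, we could take the first two legs of opposite signs, with $D_1=D_2=1$. Proposition \ref{prop:mixed} would then apply to the partition of the legs by sign. So some head is a root, and its leg has coefficient at least $\frac12$. Since the root can be counted with either sign, at most three of the other heads have any given sign. Therefore $n\leq7$.

Suppose that $e_0\leq-3$. By Lemma \ref{lemma:legs} all the stabilisations have the same sign, so $\pm c_1(J)$ is the canonical class of the minimal resolution. By \cite{BP}, the corresponding Legendrian surgery has the same invariant $c^+$ as the Milnor fillable structure or its conjugate. It is isotopic to that structure by Theorem \ref{teo:CM}, and $n\leq4$ by \cite{BS}.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{cor:Brieskorn}]
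A canonically oriented Brieskorn sphere which bounds a smooth rational homology ball has $e_0=-1$ \cite[Corollary 3]{IM-definite}, so Theorem \ref{teo:minus} applies. If $e_0=-1$ and two of the multiplicities are $2$ and $3$, then negative-definiteness forces $r_1=\frac12$ and $r_2=\frac13$. Thus neither (a) nor (b) holds. Finally, a compact domain in $\C^2$ bounded by a homology sphere is a homology ball, by the Mayer--Vietoris sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:torus}]
By \cite[Corollary 5.3]{CM} and its proof, $M$ is negative-definite with $e_0=-1$, $n=k+2$ and $\{d_1,d_2\}=\{p,q\}$. The claim follows from Proposition \ref{prop:knotted}.
\end{proof}

We conclude with an example showing that case (a) cannot be removed using Lemma \ref{lemma:lattice} and Proposition \ref{prop:mixed} alone.

\begin{remark}\label{rmk:limit}
\emph{Consider $\Sigma(3,8,19,55)=M(-1;\frac{24}{55},\frac13,\frac18,\frac2{19})$. Take the contact structure whose first and third legs are negative and whose fourth leg is positive; the second leg is neutral, and we count it as positive. Let $b_1,\dots,b_{10}$ be the standard basis of $\Z^{10}$. The components of the four legs, each multiplied by the sign of its leg, embed as}
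\[\begin{aligned}
&b_1-b_2,\quad b_2-b_3,\quad b_3-b_4,\quad b_4-b_6+b_9+b_{10},\quad b_6-b_7,\quad b_7-b_8;\\
&b_1-b_5;\\
&b_2+b_3+b_4-b_5+b_6+b_7+b_8;\\
&b_1+2b_5+b_6+b_7+b_8+b_9,\quad b_{10}-b_9.
\end{aligned}\]
\emph{All these vectors have $\delta=2$, so the conclusion of Lemma \ref{lemma:lattice} holds. Proposition \ref{prop:mixed} does not apply: the first leg has $D_1=7$, while the head of the other negative leg is stabilised only five times. We do not know whether this contact manifold has a rational homology ball filling.}
\end{remark}

\end{document}
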